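\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Regular polygon central configurations]{Regular Polygon Central Configurations: Morse Indices and Critical Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{abstract}
We compute the Morse index of the regular $N$-gon with equal masses, as a planar central configuration, for every $N$ and every force exponent $A>2$. For $N\ge5$, $N\ne6$, there is exactly one degenerate exponent $A_N$, and the index is $N-5$ below it and $N-3$ above it. The hexagon has one further degenerate exponent, below which it is a local minimum. The sequence $A_N$ decreases strictly, and $N(A_N-2)\to4$. This proves Hampton's Conjecture~1~\cite{Hampton2019}, with a necessary correction for $N=6$. For the Newtonian polygon with a central body, we also determine for every $N$ the exact number of degenerate central masses, and we show that each of them is a bifurcation value. The proofs are analytic and uniform in $N$.
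\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Planar central configurations are the shapes of the rigidly rotating solutions of the $N$-body problem. They are critical points of a function on the configuration space. Their Morse indices enter the topological estimates for their number, and new families can branch off only where the Hessian degenerates; see \cite{Moeckel2015} for a survey.

The regular polygon is the simplest noncollinear central configuration that exists for every number of bodies. For $N=3$ it is Lagrange's triangle. For $N\ge4$, Perko and Walter~\cite{PerkoWalter1985} showed that it is a Newtonian central configuration only when the masses are equal. We study its Hessian when the exponent of the interaction varies. For masses $m_i>0$ at points $q_i\in\mathbb R^2$, with center of mass at the origin and $r_{ij}=|q_i-q_j|$, the central-configuration equations are
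\begin{equation}\label{eq:cc}
 \lambda q_i=\sum_{j\ne i}m_j\frac{q_i-q_j}{r_{ij}^A},\qquad \lambda>0.
\end{equation}
Newtonian gravity is $A=3$, and $A=2$ describes point vortices. Up to scaling, the solutions are the critical points of
\begin{equation}\label{eq:f}
 f_A=\frac M2I+U_A,\qquad I=\sum_im_i|q_i|^2,\qquad
 U_A=\frac1{A-2}\sum_{i<j}m_im_jr_{ij}^{2-A},
\end{equation}
where $M$ is the total mass and $U_2=-\sum_{i<j}m_im_j\ln r_{ij}$. Throughout, index, nullity and degeneracy refer to $f_A$ modulo rotation.

The vortex case goes back to Thomson and Havelock~\cite{Havelock1931}: the polygon is a nondegenerate minimum for $N\le6$, is degenerate for $N=7$, and is a saddle for $N\ge8$. In the Newtonian case, the work of Meyer and Schmidt~\cite{MeyerSchmidt1988}, Slaminka and Woerner~\cite{SlaminkaWoerner1990}, and Woerner~\cite{Woerner1990} shows that it is not a minimum for $N\ge6$. Its linear stability was analyzed by Moeckel~\cite{Moeckel1995}.

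Adding a body of mass $\mu$ at the center gives Maxwell's model of a planetary ring. Palmore~\cite{Palmore1976} used this family to produce degenerate central configurations. Meyer and Schmidt~\cite{MeyerSchmidt1988} computed a critical value $\mu_k$ for each Fourier mode $k$, and verified with computer algebra that each degeneracy gives a bifurcation when there are at most thirteen bodies. Garc\'ia-Azpeitia and Ize~\cite{GarciaIze2011} developed a global bifurcation theory for this family, and gave numerical and asymptotic evidence on the signs and the order of the $\mu_k$. A recent treatment by representation theory is due to Zhou and Xia~\cite{ZhouXia2026}. The limit $\mu\to\infty$ was studied by Moeckel~\cite{Moeckel1994}.

Hampton~\cite{Hampton2019} investigated the polygon as a function of $A$. He showed that its index is $N-5$ when $A=2$ and $N\ge8$, that it is $N-3$ when $N\ge5$ is fixed and $A$ is large enough, and that the heptagon is degenerate at $A=4$. His Conjecture~1, based on numerical computations, states that for each $N\ge5$ the index changes from $N-5$ to $N-3$ at a unique exponent $A_N$, that $A_N$ decreases with $N$, and that $A_N\to2$. His Conjecture~2, on four equal masses, was recently proved by Huangfu and Shen~\cite{HuangfuShen2026}. To our knowledge, Conjecture~1 has remained open.

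Our first theorem settles it.

\begin{theorem}\label{thm:main}
For every $N\ge5$ there is a number $A_N>2$ such that the regular $N$-gon with equal masses has the following properties in the range $A>2$.
\begin{enumerate}
\item If $N\ne6$, it is degenerate only at $A=A_N$, where its nullity is two. Its Morse index is $N-5$ for $2<A<A_N$ and $N-3$ for $A>A_N$.
\item If $N=6$, it is degenerate only at $A_6$, with nullity two, and at the unique root $A_*\in(2,3)$ of
\[
 \frac A2\,3^{1-A/2}+2^{-A}=1,
\]
with nullity one. Its Morse index is $0$ on $(2,A_*)$, $1$ on $(A_*,A_6)$, and $3$ on $(A_6,\infty)$.
\item The sequence $A_N$ is strictly decreasing, $A_7=4$, and
\[
 \lim_{N\to\infty}N(A_N-2)=4.
\]
\end{enumerate}
For $N=3,4$ the polygon is a nondegenerate minimum for all $A>2$.
\end{theorem}

Thus the conjecture holds as stated, except for the hexagon with $A\le A_*$. Some exception of this kind is forced by the vortex case. Locating the exponent $3$ in the sequence $A_N$ gives the Newtonian indices.

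\begin{corollary}\label{cor:newton}
We have $A_{10}<3<A_9$. Hence the Newtonian regular $N$-gon is nondegenerate for every $N\ge3$. Its Morse index is $0$ for $N\le5$, $N-5$ for $6\le N\le9$, and $N-3$ for $N\ge10$.
\end{corollary}

The same estimates apply to Maxwell's ring. The numbers $\mu_k$ below are given explicitly in \eqref{eq:muk} and \eqref{eq:mu1}.

\begin{theorem}\label{thm:ring}
Let $A=3$. The regular $N$-gon of unit masses with a central mass $\mu>0$ is degenerate exactly at the following values of $\mu$:
\[
\begin{array}{l|l}
 N=3,4,5 & \mu_1\\
 N=6 & \mu_3<\mu_1\\
 N=7,8,9 & \mu_3<\dots<\mu_{\lfloor N/2\rfloor}\\
 N\ge10 & \mu_2<\mu_3<\dots<\mu_{\lfloor N/2\rfloor}.
\end{array}
\]
At each of these values, a curve of central configurations that have a reflection axis and are not centered regular polygons bifurcates from the family.
\end{theorem}

The proof adapts the method of Huangfu and Shen~\cite{HuangfuShen2026}. They reduce their problem by symmetry to a function of one variable and factor it exactly at $A=2$. They pass from special exponents to general ones by convexity and monotonicity in $A$. They also control zeros by showing that the equations satisfied at a zero force the sign of the derivative there. For the polygon, the reduced function is the determinant of the second Fourier block, and it factors at both $A=2$ and $A=4$. We write it in terms of a mean and a variance, and prove that its derivative in $A$ is negative at every zero. The additional difficulty is that $N$ is unbounded. We handle it by a comparison between the $N$-gon and the $(N+1)$-gon for $2<A\le4$, which reduces the necessary inequalities to the heptagon and also gives the monotonicity of $A_N$. For $A\ge4$ the interaction between adjacent vertices dominates.

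Section~\ref{sec:reduction} contains the Fourier reduction, and Section~\ref{sec:endpoints} treats the exponents $2$ and $4$. The signs of the blocks are found in Section~\ref{sec:blocks}, and Theorem~\ref{thm:main} is completed in Section~\ref{sec:completion}. Section~\ref{sec:ring} deals with the central mass and with bifurcation. The few numerical constants we use are collected in Appendix~\ref{app:values}.

\section{Symmetry reduction and the reduced function}
\label{sec:reduction}

This section splits the Hessian into $2\times2$ blocks. The splitting is classical \cite{MeyerSchmidt1988,Moeckel1995,GarciaIze2011,Hampton2019}; we derive it in the form needed later. Put
\[
 \gamma:=\frac A2,\qquad \alpha:=\gamma-1,\qquad c_A:=2^{1-A},
\]
and identify $\mathbb R^2$ with $\mathbb C$.

If $q$ solves \eqref{eq:cc} and $r^A=\lambda/M$, then $rq$ is a critical point of $f_A$, and $D^2f_A(rq)=r^{-A}\mathcal Q$ with $\mathcal Q:=D^2(U_A+\frac\lambda2I)(q)$. So we may work at any scale. For a variation $E=(E_i)$, write $E_{ij}=E_i-E_j$ and $q_{ij}=q_i-q_j$. Differentiating twice gives
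\begin{equation}\label{eq:Q}
 \mathcal Q(E)=\sum_{i<j}\frac{m_im_j}{r_{ij}^{A}}
 \left[\alpha|E_{ij}|^2+\gamma\re\left(E_{ij}^2\frac{\bar q_{ij}}{q_{ij}}\right)\right]
 +\lambda\sum_im_i|E_i|^2.
\end{equation}

\subsection{The Fourier blocks}

Take unit masses at $q_j=\omega^j$, $j\in\mathbb Z_N$, where $\omega=e^{2\pi\mathrm i/N}$. For $1\le j\le N-1$ and $k\in\mathbb Z$, set
\[
 x_j:=\frac{\pi j}N,\qquad y_j:=\sin^2x_j,\qquad
 P_k(x):=\frac{\sin kx}{\sin x},\qquad
 s_k:=\sum_{j=1}^{N-1}y_j^{-\alpha}P_k(x_j)^2.
\]
Sums over $j$ run from $1$ to $N-1$ unless stated otherwise. We have $s_0=0$ and $s_{-k}=s_{N-k}=s_k$, and \eqref{eq:cc} holds with $\lambda=c_As_1$.

Expand $E_j=\sum_{k\in\mathbb Z_N}a_k\omega^{(k+1)j}$. Then
\[
 \frac{E_{l+j}-E_l}{q_{l+j}-q_l}=\sum_ka_k\omega^{kl}e^{\mathrm ikx_j}P_{k+1}(x_j).
\]
We insert this in \eqref{eq:Q}, sum over $l$, and use $P_{k+1}P_{k-1}=P_k^2-1$. The result is
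\begin{equation}\label{eq:Q-fourier}
 \mathcal Q(E)=Nc_A\sum_{k\in\mathbb Z_N}
 \Bigl[(\alpha s_{k+1}+s_1)|a_k|^2-\gamma(s_k-s_1)\re(a_ka_{-k})\Bigr].
\end{equation}
Accordingly, define
\[
 B_k:=\begin{pmatrix}\alpha s_{k+1}+s_1&-\gamma(s_k-s_1)\\
 -\gamma(s_k-s_1)&\alpha s_{k-1}+s_1\end{pmatrix}.
\]
By the same identity, the quadratic form of $B_k$ is
\[
 B_k[a,b]=\sum_jy_j^{-\alpha}
 \Bigl[\alpha(aP_{k+1}-bP_{k-1})^2+(a+b)^2-2abP_k^2\Bigr]_{x=x_j}.
\]
In particular,
\begin{equation}\label{eq:T}
 T_k:=B_k[1,-1]\ge2s_k>0,\qquad 1\le k\le N-1.
\end{equation}
We shall also use the values $\Theta_k(\varepsilon):=\frac12B_k[1-\varepsilon,1+\varepsilon]$, that is,
\begin{equation}\label{eq:Theta}
 \Theta_k(\varepsilon)=\sum_jy_j^{-\alpha}
 \Bigl[2\alpha(\cos kx_j-\varepsilon\sin kx_j\cot x_j)^2+2-(1-\varepsilon^2)P_k(x_j)^2\Bigr].
\end{equation}

\begin{lemma}\label{lem:count}
The Morse index of the polygon is the number of $k\in\{2,\dots,N-2\}$ with $\det B_k<0$, and its nullity is the number of such $k$ with $\det B_k=0$. Moreover, $\det B_{N-k}=\det B_k$, and $\det B_k<0$ whenever $\Theta_k(\varepsilon)<0$ for some $\varepsilon$.
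\end{lemma}

\begin{proof}
The term $k=0$ of the sum in \eqref{eq:Q-fourier} is $2\gamma s_1(\re a_0)^2$, and the imaginary part of $a_0$ is the rotation. For $0<k<N/2$, the terms $\pm k$ give the Hermitian form of $B_k$ at $(a_k,\bar a_{-k})$, so each eigenvalue of $B_k$ occurs twice. For $k=N/2$, the matrix $B_k$ has eigenvectors $(1,1)$ and $(1,-1)$. Its eigenvalues occur once each, on the real and the imaginary part of $a_k$ respectively.

The matrix $B_1$ is diagonal and positive definite. By \eqref{eq:T}, each remaining block has a positive eigenvalue, so its other eigenvalue has the sign of $\det B_k$. Finally, $B_{N-k}$ is $B_k$ with the diagonal entries exchanged.
\end{proof}

\subsection{The second block}

Let $N\ge4$. The numbers $p_j:=y_j^{-\alpha}/s_1$ are positive and sum to one. We write $\langle g\rangle=\sum_jp_jg_j$ for the corresponding mean and $\Cov$ for the covariance, and put
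\[
 \bar y:=\langle y\rangle\in(0,1),\qquad V:=\langle y^2\rangle-\bar y^2>0.
\]
The \emph{reduced function} is
\begin{equation}\label{eq:h}
 h_N(\alpha):=2\alpha V-(1-\bar y)(1-2\bar y)
 =2\alpha\langle y^2\rangle+3\bar y-1-2\gamma\bar y^2.
\end{equation}
Since $P_3=P_2^2-1=3-4\sin^2x$, we have $s_3=s_1\langle(3-4y)^2\rangle$ and $s_2-s_1=s_1(3-4\bar y)$. Hence
\begin{equation}\label{eq:detB2}
 \det B_2=8\gamma s_1^2\,h_N(\alpha).
\end{equation}
It is sometimes convenient to use
\[
 z_j:=\cos2x_j=1-2y_j,\qquad u:=\langle z\rangle=1-2\bar y,\qquad
 W:=\langle z^2\rangle-u^2=4V.
\]
In these variables,
\begin{equation}\label{eq:h-z}
 2h_N(\alpha)=\alpha W-u(1+u).
\end{equation}

\section{The exact exponents \texorpdfstring{$A=2$ and $A=4$}{A=2 and A=4}}
\label{sec:endpoints}

At these two exponents the reduced function is rational in $N$. We use the classical sums
\begin{equation}\label{eq:sums}
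 \sum_j\frac1{y_j}=\frac{N^2-1}3,\qquad \sum_jy_j=\frac N2,\qquad
 \sum_jy_j^2=\frac{3N}8\qquad(N\ge3).
\end{equation}

\begin{proposition}\label{prop:endpoints}
For $N\ge4$,
\begin{equation}\label{eq:endpoints}
 h_N(0)=\frac{N-2}{2(N-1)^2},\qquad
 h_N(1)=-\frac{(N-7)(N-2)^2}{(N-1)(N+1)^2}.
\end{equation}
For $N\ge5$, $h_N(\alpha)$ has a negative limit as $\alpha\to\infty$.
\end{proposition}

\begin{proof}
At $\alpha=0$ we have $\bar y=N/(2N-2)$. At $\alpha=1$ we have $\bar y=3/(N+1)$ and $\langle y^2\rangle=3N/(2N^2-2)$. Substitution in \eqref{eq:h} gives \eqref{eq:endpoints}. As $\alpha\to\infty$, all weights other than $p_1=p_{N-1}$ decay exponentially. Thus $h_N\to-(1-y_1)(1-2y_1)$, and $y_1<1/2$ for $N\ge5$.
\end{proof}

The factor $N-7$ accounts for the degeneracy of the heptagon at $A=4$ found in \cite[Lemma~2]{Hampton2019}.

\section{The signs of the blocks for \texorpdfstring{$A>2$}{A>2}}
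\label{sec:blocks}

From now on $\alpha>0$. After some preliminary estimates, we show that the blocks with $3\le k\le N/2$ are indefinite when $N\ge7$. We then prove that $h_N$ has exactly one zero.

\subsection{Preliminary facts}

For $0<\alpha<1$ and $y>0$, Euler's integral gives
\begin{equation}\label{eq:euler}
 y^{-\alpha}=\kappa\int_0^\infty\frac{\xi^{-\alpha}}{y+\xi}\,d\xi,
 \qquad \kappa:=\frac{\sin\pi\alpha}\pi>0.
\end{equation}
Integral representations of this kind for the potential of a polygon were used by Bang and Elmabsout~\cite{BangElmabsout2003}. Put $\xi=\sinh^2\theta$ with $\theta>0$. Multiplying the Poisson kernel
\[
 \frac{\sinh\theta\cosh\theta}{\sin^2x+\xi}=\sum_{n\in\mathbb Z}e^{-2|n|\theta}e^{2\mathrm inx}
\]
by $\cos2kx$ and summing over $x=0,x_1,\dots,x_{N-1}$, we obtain
\begin{equation}\label{eq:poisson}
 \frac1\xi+\sum_j\frac{\cos2kx_j}{y_j+\xi}
 =\frac{N\cosh(N-2k)\theta}{\sinh\theta\cosh\theta\sinh N\theta},
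 \qquad 0\le k\le N.
\end{equation}
We also recall the factorization
\begin{equation}\label{eq:product}
 \frac{\sinh^2N\theta}{\sinh^2\theta}=\prod_{j=1}^{N-1}4(\xi+y_j).
\end{equation}

The first lemma compares consecutive polygons. Define
\[
 S_n(N):=\frac1N\sum_{j=1}^{N-1}\left(\sin^2\frac{\pi j}N\right)^{n-\alpha},
 \qquad \delta_n:=S_n(N+1)-S_n(N).
\]

\begin{lemma}\label{lem:comparison}
For $N\ge3$ and $0<\alpha\le1$,
\[
 \delta_1>0,\qquad \delta_0\ge N\delta_1,\qquad
 -\frac{\delta_1}{N-2}\le\delta_2\le0,\qquad \delta_3\ge0.
\]
\end{lemma}

\begin{proof}
At $\alpha=1$ we have $\delta_1=1/(N^2+N)>0$, and the other inequalities follow by continuity from the case $\alpha<1$. So let $0<\alpha<1$. By \eqref{eq:poisson} with $k=0$,
\[
 R_N(\xi):=\frac1N\sum_j\frac{y_j}{y_j+\xi}=1-\tanh\theta\coth N\theta.
\]
Therefore
\[
 \psi(\xi):=R_{N+1}(\xi)-R_N(\xi)
 =\frac{\sinh^2\theta}{\cosh\theta\,\sinh N\theta\,\sinh(N+1)\theta}>0.
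\]
By \eqref{eq:product} and $\cosh^2\theta=\xi+1$, the function $\psi^{-2}$ is a constant times a product of $2N$ factors $\xi+\eta$ with $0<\eta\le1$. Hence $\psi=O(\xi^{-N})$ at infinity, and
\begin{equation}\label{eq:psi}
 N\psi\le-(1+\xi)\psi'.
\end{equation}

With $R=y/(y+\xi)$, we have
\[
 \frac1{y+\xi}=\frac{1-R}\xi,\qquad \frac{y^2}{y+\xi}=y-\xi R,\qquad
 \frac{y^3}{y+\xi}=y^2-\xi y+\xi^2R.
\]
By \eqref{eq:sums}, the numbers $\frac1N\sum y_j$ and $\frac1N\sum y_j^2$ do not depend on $N$. Setting $J_n:=\kappa\int_0^\infty\xi^{n-\alpha}\psi\,d\xi>0$ for $n=0,1,2$, we deduce from \eqref{eq:euler} that
\[
 \delta_1=J_0,\qquad \delta_2=-J_1,\qquad \delta_3=J_2,
\]
and
\[
 \delta_0=\kappa\int_0^\infty\frac{\psi(0)-\psi(\xi)}{\xi^{1+\alpha}}\,d\xi
 =-\frac\kappa\alpha\int_0^\infty\xi^{-\alpha}\psi'\,d\xi.
\]
Now multiply \eqref{eq:psi} by $\kappa\xi^{-\alpha}$ and by $\kappa\xi^{1-\alpha}$, and integrate by parts. This gives
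\[
 NJ_0\le\alpha\delta_0+(1-\alpha)J_0,\qquad
 NJ_1\le(1-\alpha)J_0+(2-\alpha)J_1.
\]
Since $N-1+\alpha\ge N\alpha$, the first inequality implies $\delta_0\ge NJ_0$. The second implies $(N-2)J_1\le J_0$.
\end{proof}

The next lemma compares consecutive modes. Put
\[
 w_k:=\sum_jy_j^{-\alpha}\cos2kx_j,\qquad d_k:=s_{k+1}-s_k.
\]

\begin{lemma}\label{lem:modes}
Let $0<\alpha<1$. On $0\le k\le N/2$, the sequence $w_k$ is strictly decreasing and $s_k$ is strictly increasing. On $1\le k\le N/2$, the sequence $s_k/k^2$ is decreasing. Moreover,
\begin{equation}\label{eq:d-concave}
 d_{k-1}+d_{k+1}<2d_k,\qquad 1\le k\le\frac N2-1.
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:poisson} is strictly decreasing in $k$ on $[0,N/2]$. By \eqref{eq:euler}, so is $w_k$. Since $P_{k+1}^2-P_k^2=P_{2k+1}=\sum_{|l|\le k}\cos2lx$, we have
\[
 d_k=\sum_{|l|\le k}w_l,
\]
which gives \eqref{eq:d-concave}. The $N$ numbers $w_l=w_{-l}$, $l\in\mathbb Z_N$, have sum zero and are not all equal. For $2k+1<N$, the quotient $d_k/(2k+1)$ is the mean of the $2k+1$ largest of them, so it is positive and decreasing in $k$. Positivity shows that $s_k$ increases. Finally, $s_k/k^2$ is the mean of the numbers $d_l/(2l+1)$, $0\le l<k$, with weights proportional to $2l+1$, and so it decreases.
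\end{proof}

For $\alpha\ge1$ we compare all distances with the side length. Let $N\ge7$ and $\rho_j:=y_1/y_j$. Then
\begin{equation}\label{eq:rho}
 \rho_j\le\frac1{4\cos^2x_1}<\frac13<\frac1e,\qquad 2\le j\le N-2,
\end{equation}
and, by \eqref{eq:sums},
\begin{equation}\label{eq:tau}
 \tau_N:=\frac12\sum_{j=2}^{N-2}\rho_j=\frac{N^2-1}6y_1-1<\frac{\pi^2}6-1<\frac23.
\end{equation}
For the heptagon we use the bounds
\begin{equation}\label{eq:heptagon}
 0.188<y_1<0.189,\qquad 0.611<y_2<0.612,\qquad 0.950<y_3<0.951
\end{equation}
from Appendix~\ref{app:values}.

\subsection{Exclusion of degeneracy in the higher modes}

\begin{proposition}\label{prop:higher}
If $N\ge7$, $3\le k\le N/2$ and $\alpha>0$, then $\det B_k<0$.
\end{proposition}

\begin{proof}
Suppose first that $0<\alpha<1$. By \eqref{eq:Theta} and Lemma~\ref{lem:modes},
\[
 \Theta_k(0)=(2+\alpha)s_1+\alpha w_k-s_k\le\Theta_3(0).
\]
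Using $P_3(x_j)=3-4y_j$ and $\cos^23x_j=1-y_j(3-4y_j)^2$, we find
\[
 -\frac{\Theta_3(0)}N=(7-2\alpha)S_0+(18\alpha-24)S_1+(16-48\alpha)S_2+32\alpha S_3.
\]
When $N\ge7$ is replaced by $N+1$, Lemma~\ref{lem:comparison} shows that the right side increases by at least
\[
 \left(5N-24-\frac{16}{N-2}\right)\delta_1>0.
\]
It therefore suffices to prove $\Theta_3(0)<0$ for $N=7$. In that case
\[
 \tfrac12y_1^\alpha\Theta_3(0)=t_1+\rho_2^\alpha t_2+\rho_3^\alpha t_3,
 \qquad t_j:=2\alpha\cos^23x_j+2-(3-4y_j)^2.
\]
We have $\sum_{j=1}^3(3-4y_j)^2=6$ and $\sum_{j=1}^3\cos^23x_j=5/4$, so $t_1+t_2+t_3=5\alpha/2$. Since $\cos^23x_1=1-y_3$, the bounds \eqref{eq:heptagon} give $t_1<-2.9$ and $t_2,t_3>0$. By \eqref{eq:rho}, both $\rho_2^\alpha$ and $\rho_3^\alpha$ are less than $e^{-\alpha}<1/(1+\alpha)$. Hence
\[
 \tfrac12y_1^\alpha\Theta_3(0)<t_1+\frac{5\alpha/2-t_1}{1+\alpha}
 =\frac{\alpha}{1+\alpha}\left(t_1+\frac52\right)<0.
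\]

Suppose now that $\alpha\ge1$. Put $\phi:=kx_1\in(0,\pi/2]$, and choose
\[
 \varepsilon:=\tan x_1\cot\phi\in[0,1),\qquad
 Z_j:=\cos j\phi-\varepsilon\sin j\phi\cot x_j.
\]
Then $Z_1=0$ and $Z_{N-j}^2=Z_j^2$. For $2\le j\le N/2$, the inequalities $\tan x_1\cot x_j\le1/j$ and $\cot\phi\le1/\phi$ give
\[
 0\le\varepsilon\cot x_j\le\frac1{j\phi}.
\]
If $j\phi\le\pi/2$, then $Z_j$ is a difference of two numbers in $[0,1]$. If $j\phi>\pi/2$, the Cauchy--Schwarz inequality gives $Z_j^2\le1+4/\pi^2$. In both cases $Z_j^2<3/2$. For the adjacent vertices we have
\[
 (1-\varepsilon^2)P_k(x_1)^2=\frac{\sin^2\phi-\sin^2x_1}{\sin^2x_1\cos^2x_1}
 \ge\frac{\sin^23x_1-\sin^2x_1}{\sin^2x_1\cos^2x_1}=8\cos2x_1.
\]
By \eqref{eq:rho}, the function $(3\alpha+2)\rho_j^\alpha$ decreases on $\alpha\ge1$ for $2\le j\le N-2$. Thus \eqref{eq:Theta} yields
\[
 \tfrac12y_1^\alpha\Theta_k(\varepsilon)
 \le2-8\cos2x_1+\frac12\sum_{j=2}^{N-2}(3\alpha+2)\rho_j^\alpha
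 \le2-8\cos2x_1+5\tau_N.
\]
For $N\ge8$ this is less than $2-4\sqrt2+10/3<0$. For $N=7$ it equals $56y_1-11<0$. Lemma~\ref{lem:count} now gives the assertion for all $\alpha>0$.
\end{proof}

\subsection{The derivative at a zero of the reduced function}

The derivative of $h_N$ involves the quantity
\[
 K:=3-4\gamma\bar y=1-2\alpha+2\gamma u.
\]
We begin with a lower bound for it.

\begin{lemma}\label{lem:K}
If $N\ge7$ and $\alpha\ge1/2$, then
\begin{equation}\label{eq:G}
 G(\alpha):=K+(2\alpha-1)(y_1+y_2)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $1/2\le\alpha\le1$ we prove the stronger inequality $K\ge0$. We have $S_0K=3S_0-4\gamma S_1$. By Lemma~\ref{lem:comparison}, this increases by at least $(3N-8)\delta_1>0$ from $N$ to $N+1$. So we may take $N=7$. With $\beta:=1-\alpha$, the number $K$ is then a positive multiple of
\[
 g(\beta):=\sum_{j=1}^3(4\beta-b_j)e^{l_j\beta},\qquad
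 b_j:=8-\frac3{y_j},\qquad l_j:=\ln\frac{y_j}{y_1}.
\]
Here $l_1=0$, and $g(0)=0$ by \eqref{eq:sums}. From \eqref{eq:heptagon},
\[
 b_2l_2<3.1\cdot1.2<4,\qquad b_3l_3<4.85\cdot1.63<8.
\]
Consequently $g'(0)=12-b_2l_2-b_3l_3>0$, and
\[
 g''(\beta)=\sum_{j=2}^3l_j(8-b_jl_j+4\beta l_j)e^{l_j\beta}>0
 \qquad(\beta\ge0).
\]
By convexity, $g\ge0$ for $\beta\ge0$.

It remains to show that $G$ increases on $\alpha\ge1$. Since $\partial_\alpha p_j=-p_j(\ln y_j-\langle\ln y\rangle)$, we have $\partial_\alpha\bar y=-\Cov(y,\ln y)$, where
\[
 \Cov(y,\ln y)=\sum_{i<j}p_ip_j(y_i-y_j)(\ln y_i-\ln y_j).
\]
All terms are nonnegative. Keep those in which exactly one index belongs to $\{1,N-1\}$. By \eqref{eq:rho} and $2p_1\ge1/(1+\tau_N)>1/2$, we obtain
\[
 \Cov(y,\ln y)\ge2p_1\sum_{j=2}^{N-2}p_j(y_j-y_1)\ge\frac12(\bar y-y_1).
\]
Since $\gamma\ge2$, it follows that
\[
 G'=-4\bar y+4\gamma\Cov(y,\ln y)+2(y_1+y_2)\ge2(y_2-y_1)>0.\qedhere
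\]
\end{proof}

For $\alpha<1/2$ we need instead a bound on the third moment. This is where the equation $h_N=0$ is used to eliminate a variable.

\begin{lemma}\label{lem:third}
Let $N\ge5$ and $0<\alpha<1/2$. If $h_N(\alpha)=0$, then $u>0$ and
\[
 \Cov(z,z^2)\ge-2\gamma uW.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:h-z}, the hypothesis says that
\begin{equation}\label{eq:zero}
 \alpha W=u(1+u),\qquad\text{or equivalently}\qquad
 \alpha\langle z^2\rangle=u+\gamma u^2.
\end{equation}
Since $u>-1$, this gives $0<u<\alpha W$.

We have $\sum_jz_j(1-z_j^2)=\frac14\sum_j(\cos2x_j-\cos6x_j)=0$. The weights $p_j$ are proportional to $(1-z_j)^{-\alpha}$, so $\langle z(1-z^2)(1-z)^\alpha\rangle=0$. Hence
\[
 u-\langle z^3\rangle=\bigl\langle z(1-z^2)\bigl(1-(1-z)^\alpha\bigr)\bigr\rangle
 =\alpha\int_0^1\bigl\langle z^2(1-z^2)(1-tz)^{\alpha-1}\bigr\rangle\,dt.
\]
For $0\le t\le1$, we have $1-z^2\le1-t^2z^2$, and Bernoulli's inequality gives
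\[
 (1-z^2)(1-tz)^{\alpha-1}\le(1+tz)(1-tz)^\alpha
 \le(1+tz)(1-\alpha tz)\le1+(1-\alpha)tz.
\]
Integrating and using \eqref{eq:zero}, we find
\[
 \left(1+\frac{\alpha(1-\alpha)}2\right)\langle z^3\rangle
 \ge u-\alpha\langle z^2\rangle=-\gamma u^2.
\]
Thus $\langle z^3\rangle\ge-\gamma u^2$, and
\[
 \Cov(z,z^2)=\langle z^3\rangle-u\langle z^2\rangle
 \ge-u(\gamma u+W+u^2)=-u(\gamma W+\alpha u).
\]
The lemma follows because $\alpha u<\alpha^2W<\gamma W$.
\end{proof}

\begin{proposition}\label{prop:crossing}
Let $N\ge5$ and $\alpha>0$. If $h_N(\alpha)=0$, then $h_N'(\alpha)<0$.
\end{proposition}

\begin{proof}
Differentiation of \eqref{eq:h} gives
\[
 h_N'=2V-K\Cov(y,\ln y)-2\alpha\Cov(y^2,\ln y).
\]
For the pairs $i<j$ with $y_i\ne y_j$, put
\[
 \pi_{ij}:=\frac{p_ip_j(y_i-y_j)^2}V,\qquad \sigma_{ij}:=y_i+y_j,\qquad
 \Lambda_{ij}:=\frac{\ln y_i-\ln y_j}{y_i-y_j}.
\]
The $\pi_{ij}$ are positive and sum to one. Writing each covariance as a sum over pairs, we get
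\begin{equation}\label{eq:hprime}
 \frac{h_N'}V=2-\sum\pi_{ij}\Lambda_{ij}(K+2\alpha\sigma_{ij}).
\end{equation}
The logarithmic mean is smaller than the arithmetic mean, so $\Lambda_{ij}>2/\sigma_{ij}$. At a zero of $h_N$, equation \eqref{eq:h-z} gives $u>0$, and hence $K>1-2\alpha$.

Let $\alpha\ge1/2$. Inequality \eqref{eq:G} holds for $N\ge7$ by Lemma~\ref{lem:K}. It also holds for $N=5,6$, because then $y_1+y_2\ge1$. Since $\sigma_{ij}\ge y_1+y_2$, we obtain $K+2\alpha\sigma_{ij}\ge\sigma_{ij}$ for every pair. So the sum in \eqref{eq:hprime} exceeds $2$.

Let $0<\alpha<1/2$. Then $K>0$. Since $\sigma_{ij}=1-(z_i+z_j)/2$, Lemma~\ref{lem:third} gives
\[
 \sum\pi_{ij}\sigma_{ij}=1-\frac{\Cov(z,z^2)}{2W}\le1+\gamma u.
\]
By Jensen's inequality, the sum in \eqref{eq:hprime} is greater than
\[
 4\alpha+2K\sum\frac{\pi_{ij}}{\sigma_{ij}}
 \ge4\alpha+2\,\frac{1-2\alpha+2\gamma u}{1+\gamma u}
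 \ge4\alpha+2(1-2\alpha)=2.\qedhere
\]
\end{proof}

\subsection{The unique critical exponent}

\begin{theorem}\label{thm:unique}
For every $N\ge5$, the function $h_N$ has exactly one zero $\alpha_N$ in $(0,\infty)$. This zero is simple, and $h_N$ is positive before it and negative after it.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:endpoints} gives a zero. By Proposition~\ref{prop:crossing}, $h_N$ passes from positive to negative values with nonzero slope at every zero. If there were two zeros, the first zero following the smaller one would be approached from negative values, which is impossible.
\end{proof}

We define $A_N:=2+2\alpha_N$. By \eqref{eq:endpoints}, $\alpha_7=1$, while $\alpha_N>1$ for $N=5,6$ and $\alpha_N<1$ for $N\ge8$.

\section{Completion of the index computation}
\label{sec:completion}

Three points remain: the monotonicity of the critical exponents, their asymptotic behavior, and the third block of the hexagon.

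\begin{proposition}\label{prop:monotone}
For every $N\ge5$, $\alpha_{N+1}<\alpha_N$.
\end{proposition}

\begin{proof}
At $\alpha=2$, the pair $(\bar y,\langle y^2\rangle)$ equals $(5/12,5/24)$ for $N=5$ and $(15/47,45/329)$ for $N=6$. Hence $h_5(2)=1/24$ and $h_6(2)=-1648/15463$. This proves $\alpha_5>2>\alpha_6>1=\alpha_7$.

Let $N\ge7$ and $\alpha=\alpha_N\le1$. Let $b$ be the value of $\bar y$ for the $N$-gon at this exponent. By \eqref{eq:h}, $0<b<1/2$. Consider the polynomial
\[
 F(y):=2\alpha y^2+(3-4\gamma b)y-(1-2\gamma b^2).
\]
For any polygon, the mean $\langle F\rangle$ exceeds the reduced function by $2\gamma(\bar y-b)^2$. So $\langle F\rangle=0$ for the $N$-gon, and $\langle F\rangle\ge h_{N+1}(\alpha)$ for the $(N+1)$-gon. Since $1-2\gamma b^2>0$, Lemma~\ref{lem:comparison} gives
\begin{align*}
 S_0(N+1)\,h_{N+1}(\alpha)
 &\le2\alpha\delta_2+(3-4\gamma b)\delta_1-(1-2\gamma b^2)\delta_0\\
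 &\le\bigl[3-4\gamma b-N(1-2\gamma b^2)\bigr]\delta_1.
\end{align*}
The bracket is convex in $b$. It equals $3-N<0$ at $b=0$, and $1-2\alpha-N(1-\alpha)/2\le-\alpha<0$ at $b=1/2$. Therefore $h_{N+1}(\alpha_N)<0$, and Theorem~\ref{thm:unique} gives $\alpha_{N+1}<\alpha_N$.
\end{proof}

\begin{proposition}\label{prop:limit}
As $N\to\infty$, $N\alpha_N\to2$.
\end{proposition}

\begin{proof}
Fix $t>0$ and let $\alpha=t/N$. Since $4/N^2\le y_j\le1$,
\[
 y_j^{-\alpha}=1-\frac tN\ln y_j+O\!\left(\frac{\ln^2N}{N^2}\right)
\]
uniformly in $j$. In particular $y_j^{-\alpha}\to1$ uniformly, so $s_1/N\to1$ and $W\to1/2$. As $\sum_jz_j=-1$, we also have
\[
 s_1u=\sum_jz_jy_j^{-\alpha}\longrightarrow
 -1-\frac t\pi\int_0^\pi\cos2x\,\ln\sin^2x\,dx=t-1.
\]
The Riemann sums converge because the integrand is integrable and is monotone near both endpoints. By \eqref{eq:h-z},
\[
 2Nh_N(t/N)\longrightarrow\frac t2-(t-1)=1-\frac t2.
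\]
Thus, for large $N$, we have $N\alpha_N>t$ if $t<2$, and $N\alpha_N<t$ if $t>2$.
\end{proof}

\begin{lemma}\label{lem:hexagon}
For $N=6$, the function $\det B_3$ has exactly one zero $A_*$ in $A>2$. This zero is simple and lies in $(2,3)$, and $\det B_3$ is positive before it and negative after it.
\end{lemma}

\begin{proof}
Here $k=N/2$, so the eigenvalues of $B_3$ are $T_3/2>0$ and $\Theta_3(0)$. The values of $y_j$ are $1/4,3/4,1,3/4,1/4$, and \eqref{eq:Theta} gives
\begin{equation}\label{eq:hexagon}
 \Theta_3(0)=4^\gamma\bigl(\gamma3^{1-\gamma}+4^{-\gamma}-1\bigr).
\end{equation}
Since $\ln3>1$, the second factor has negative derivative for $\gamma\ge1$. It equals $1/4$ at $\gamma=1$, and $\sqrt3/2-7/8<0$ at $\gamma=3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:count}. For $N=3$ there is no block to examine. For $N=4$ we have $1/2<\bar y<1$, so $h_4>0$ and $\det B_2>0$.

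Let $N\ge5$. By \eqref{eq:detB2} and Theorem~\ref{thm:unique}, the modes $k=2$ and $k=N-2$ contribute nothing for $A<A_N$, two to the nullity at $A=A_N$, and two to the index for $A>A_N$. There remain the $N-5$ modes $3\le k\le N-3$. For $N\ge7$, each contributes one to the index, by Proposition~\ref{prop:higher}. For $N=6$, the single remaining mode is described by Lemma~\ref{lem:hexagon}, and $A_*<3<A_6$. This proves (1) and (2). Assertion (3) follows from Propositions~\ref{prop:monotone} and~\ref{prop:limit} and from $\alpha_7=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:newton}]
Put $\Sigma_n:=\sum_j\sin^nx_j$. At $\alpha=1/2$, formula \eqref{eq:h} becomes
\begin{equation}\label{eq:newton}
 \Sigma_{-1}^2\,h_N(1/2)=\Sigma_{-1}(\Sigma_3+3\Sigma_1-\Sigma_{-1})-3\Sigma_1^2.
\end{equation}
By Appendix~\ref{app:values}, this is positive for $N=9$ and negative for $N=10$. Hence $A_{10}<3<A_9$. The indices follow from Theorem~\ref{thm:main}, since $A_*<3$.
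\end{proof}

\section{Central mass and bifurcation}
\label{sec:ring}

We now place a mass $\mu>0$ at the origin. We first determine the degenerate values of $\mu$ for all $A>2$. We then order them for $2<A\le3$, and finally prove the bifurcation statements.

\subsection{The blocks of the centered polygon}

Put $L_0:=c_As_1$ and $L_1:=c_A(\alpha s_2+s_1)$. The multiplier is now $\lambda=L_0+\mu$. If $E_c$ is the variation of the central body, then \eqref{eq:Q} is the sum of \eqref{eq:Q-fourier} and
\[
 \lambda\mu|E_c|^2+\mu\sum_{j\in\mathbb Z_N}
 \Bigl[|E_j|^2+\alpha|E_j-E_c|^2+\gamma\re\bigl((E_j-E_c)^2\omega^{-2j}\bigr)\Bigr].
\]
For $k\ne\pm1$, the effect is to replace $B_k$ by
\[
 B_k(\mu):=B_k+\nu\begin{pmatrix}1&1\\1&1\end{pmatrix},
 \qquad \nu:=\frac{\gamma\mu}{c_A}.
\]
The mode $k=0$ remains a positive multiple of $(\re a_0)^2$. For $2\le k\le N-2$, the form $B_k(\mu)$ still takes the value $T_k>0$ at $(1,-1)$, and $\det B_k(\mu)=\det B_k+\nu T_k$. Thus $B_k(\mu)$ is indefinite for $\mu<\mu_k$, singular for $\mu=\mu_k$, and positive definite for $\mu>\mu_k$, where
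\begin{equation}\label{eq:muk}
 \mu_k=\mu_{N-k}:=-\frac{c_A\det B_k}{\gamma T_k}.
\end{equation}

For the modes $k=\pm1$, put $a_*:=a_{-1}-E_c$. We have
\[
 N|a_{-1}|^2+\mu|E_c|^2=\frac{|Na_{-1}+\mu E_c|^2+N\mu|a_*|^2}{N+\mu}.
\]
The variable $Na_{-1}+\mu E_c$ is a translation and splits off with a positive coefficient. What remains is $N$ times the Hermitian form, at $(a_1,\bar a_*)$, of
\[
 C(\mu):=\begin{pmatrix}L_1+\gamma\mu&\gamma\mu\\
 \gamma\mu&\alpha\mu+\dfrac{\lambda\mu}{N+\mu}\end{pmatrix}.
\]
Its first entry is positive, and
\[
 \det C(\mu)=\frac\mu{N+\mu}\bigl[L_1(\alpha N+L_0)-\gamma\mu(N-L_0-L_1)\bigr].
\]
So $C(\mu)$ is positive definite for $\mu<\mu_1$, singular for $\mu=\mu_1$, and indefinite for $\mu>\mu_1$, where
\begin{equation}\label{eq:mu1}
 \mu_1:=\frac{L_1(\alpha N+L_0)}{\gamma(N-L_0-L_1)}\quad\text{if }L_0+L_1<N,
 \qquad \mu_1:=\infty\quad\text{otherwise}.
\end{equation}
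Formulas of this kind appear in \cite{MeyerSchmidt1988,GarciaIze2011,ZhouXia2026}. The preceding sections determine the signs in \eqref{eq:muk}.

\begin{proposition}\label{prop:ring}
Let $A>2$ and $N\ge3$. The centered polygon is degenerate exactly when $\mu=\mu_k$ for some $1\le k\le N/2$. Its Morse index is the number of $k\in\{2,\dots,N-2\}$ with $\mu<\mu_k$, increased by two if $\mu>\mu_1$. For $2\le k\le N/2$, we have $\mu_k>0$ exactly in the following cases:
\begin{enumerate}
\item $k=2$, $N\ge5$ and $A>A_N$;
\item $k=3$, $N=6$ and $A>A_*$;
\item $k\ge3$ and $N\ge7$.
\end{enumerate}
\end{proposition}

\begin{proof}
The blocks are counted as in Lemma~\ref{lem:count}. By \eqref{eq:muk}, $\mu_k>0$ is equivalent to $\det B_k<0$. These signs were found in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{The order of the degenerate masses}

\begin{proposition}\label{prop:order}
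If $N\ge7$ and $2<A\le3$, then $\mu_2<\mu_3<\dots<\mu_{\lfloor N/2\rfloor}$.
\end{proposition}

\begin{proof}
Let $2\le k\le N/2-1$. Since $\mu_{k+1}>0$, we may assume $\mu_k>0$. Take $\mu=\mu_k$, and write
\[
 B_k(\mu)=\begin{pmatrix}v_{k+1}&-g_k\\-g_k&v_{k-1}\end{pmatrix},
 \qquad v_l:=\alpha s_l+s_1+\nu,\qquad g_k:=\gamma(s_k-s_1)-\nu.
\]
This matrix is singular, so $g_k^2=v_{k+1}v_{k-1}>\nu^2$. By Lemma~\ref{lem:modes}, $g_k>-\nu$, and hence $g_k>0$. The kernel is therefore spanned by $(r^{-1/2},r^{1/2})$, where $r:=\sqrt{v_{k+1}/v_{k-1}}$. The same lemma gives
\[
 1<r<\sqrt{\frac{s_{k+1}}{s_{k-1}}}\le\frac{k+1}{k-1}.
\]
On this vector, $B_{k+1}(\mu)$ takes the same value as $B_{k+1}(\mu)-B_k(\mu)$, namely
\[
 \alpha\bigl(r^{-1}d_{k+1}+rd_{k-1}\bigr)-2\gamma d_k.
\]
If this value is negative, then $\mu_k<\mu_{k+1}$. Since $\gamma\ge3\alpha$ and $d_k>0$, it suffices to prove
\begin{equation}\label{eq:six}
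 r^{-1}d_{k+1}+rd_{k-1}<6d_k.
\end{equation}
If $N\ge2k+3$, then $d_{k+1}\ge0$, by Lemma~\ref{lem:modes} and $s_{N-l}=s_l$. So \eqref{eq:six} follows from \eqref{eq:d-concave} and $1<r<3$. If $N=2k+2$, then $k\ge3$ and $r<2$. In this case $d_{k+1}=-d_k<0$, and \eqref{eq:d-concave} gives $d_{k-1}<3d_k$. Again \eqref{eq:six} holds.
\end{proof}

We do not claim this ordering for $A>3$.

\subsection{Bifurcation}

We use the theorem of Crandall and Rabinowitz~\cite{CrandallRabinowitz1971} in the following finite-dimensional form. Let $\Phi(t,X)\in\mathbb R^d$ be smooth near $(t_0,0)\in\mathbb R\times\mathbb R^d$, with $\Phi(t,0)=0$ for all $t$. If $\det D_X\Phi(t,0)$ has a simple zero at $t_0$, then near $(t_0,0)$ the zeros of $\Phi$ form the line $X=0$ and one further curve, which meets that line only at $(t_0,0)$.

\begin{lemma}\label{lem:bifurcation}
Consider the polygon with parameter $A$, or the centered polygon with parameter $\mu$. Suppose that at some parameter value exactly one block with $1\le k\le N/2$ is singular, and that its determinant has a simple zero there. Then a curve of central configurations with a reflection axis bifurcates at this value. Apart from the bifurcation point, they are not similar to the polygon or the centered polygon.
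\end{lemma}

\begin{proof}
Restrict $U_A+\frac\lambda2I$ to the configurations with $q_{-j}=\bar q_j$ and with the central body, if present, on the real axis. Here $\lambda$ is the multiplier of the configuration of radius one, so that this configuration is critical for all parameter values. The subspace is the fixed set of a linear isometry preserving the function. Hence critical points of the restriction solve \eqref{eq:cc}.

Its variations are those with all $a_k$ and $E_c$ real, which excludes the rotation. Up to a smooth positive factor, the determinant of the restricted Hessian is the product of the determinants of the blocks with $1\le k\le N/2$. For $k=N/2$ this holds because the omitted eigenvalue is $T_k/2>0$. The product has a simple zero, so the theorem just quoted applies to the gradient of the restriction. A nearby regular polygon solving \eqref{eq:cc} in this subspace has its radius fixed by $\lambda$ and its vertex $q_0$ on the positive real axis. It therefore lies on the trivial branch.
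\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
For $A=3$ we have $c_A=1/4$, $s_1=NS_0$ and $s_2=4N(S_0-S_1)$. Thus
\[
 \frac{L_0+L_1}N=S_0-\frac12S_1=\frac1N\left(\Sigma_{-1}-\frac12\Sigma_1\right).
\]
By Lemma~\ref{lem:comparison}, this increases with $N$. By Appendix~\ref{app:values}, $L_0+L_1$ lies in $(5.44,5.45)$ for $N=6$ and in $(7.02,7.03)$ for $N=7$. Hence $\mu_1$ is finite exactly for $N\le6$, in agreement with the threshold in \cite{Moeckel1994}.

Proposition~\ref{prop:ring} and Corollary~\ref{cor:newton} now give the list of degenerate masses. For $N\ge7$ they are ordered by Proposition~\ref{prop:order}. For $N=6$, formulas \eqref{eq:hexagon} and \eqref{eq:muk} give $\mu_3=(7-4\sqrt3)/12<1$. On the other hand, $L_1>L_0$ and $5<L_0+L_1<6$, so \eqref{eq:mu1} gives $\mu_1>4$.

Thus exactly one block is singular at each degenerate mass. Its determinant is a positive multiple of a nonconstant affine function of $\mu$, so Lemma~\ref{lem:bifurcation} applies.
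\end{proof}

The same lemma produces new equal-mass configurations when the exponent varies.

\begin{corollary}
For every $N\ge5$, a curve of strictly convex, nonregular central configurations of $N$ equal masses bifurcates from the regular polygon at $A=A_N$. For $N=6$ another such curve bifurcates at $A=A_*$. There is no bifurcation from the regular polygon at any other exponent $A>2$.
\end{corollary}

\begin{proof}
The zeros in Theorem~\ref{thm:unique} and Lemma~\ref{lem:hexagon} are simple, and only one block is singular at each of them. So Lemma~\ref{lem:bifurcation} applies, and strict convexity persists near the polygon. At all other exponents the polygon is nondegenerate, and the implicit function theorem excludes bifurcation.
\end{proof}

\appendix
\section{Values of the trigonometric constants}
\label{app:values}

For $N=7$, the numbers $y_1<y_2<y_3$ are the roots of
\[
 64y^3-112y^2+56y-7.
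\]
At $y=0.188,\ 0.189,\ 0.611,\ 0.612,\ 0.950,\ 0.951$, this polynomial has the signs $-,+,+,-,-,+$. This proves \eqref{eq:heptagon}.

The Newtonian statements use the sums $\Sigma_n=\sum_j\sin^n(\pi j/N)$ for four values of $N$. One has
\[
 \Sigma_1=\cot\frac\pi{2N},\qquad
 \Sigma_3=\frac34\cot\frac\pi{2N}-\frac14\cot\frac{3\pi}{2N}.
\]
Each entry of the following table has error less than $10^{-4}$.
\[
\begin{array}{c|c|c|c}
 N&\Sigma_{-1}&\Sigma_1&\Sigma_3\\ \hline
 6&7.3094&3.7321&\\
 7&9.2191&4.3813&\\
 9&13.2993&5.6713&3.8204\\
 10&15.4498&6.3138&4.2447
\end{array}
\]
Errors of this size change the right side of \eqref{eq:newton} by less than $0.004$. That expression therefore lies in $(3.7,3.8)$ for $N=9$ and in $(-0.08,-0.06)$ for $N=10$.

\end{document}
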